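\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Al}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\En}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Isoperimetric profiles and random walks on rooted gluings of arbitrary Schreier graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $L^p$-isoperimetric profiles, $1<p<\infty$, and the return probability of the group obtained by gluing arbitrary labelled Schreier graphs at a root. This includes the pocket extension of any transitive action. The formula involves the profiles of the constituent groups and one invariant of each action, a quantitative form of extensive amenability. For $p=1$ the formula holds under a mild regularity condition, and we show that it is false in general. As an application we compute the profiles of bubble groups, including those with subexponentially growing bubbles.
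\end{abstract}

\section{Introduction}

\subsection{A short historical perspective}
Kesten characterized amenability by the decay of return probabilities, and F\o lner by the existence of almost invariant sets. The spectral and isoperimetric profiles make these criteria quantitative. Many of the known profiles come from formulas that express the profile of a composite group through the profiles of its parts. The model is Erschler's formula for wreath products \cite{Er}, extended to the spectral profile in \cite{SZ1}.

Saloff-Coste and Zheng \cite{SZ3} proved such a formula, for $p=1,2$, for the groups obtained by gluing \emph{Cayley} graphs at one vertex. For Schreier graphs they gave a lower bound in terms of volume growth, which is not sharp in general. They matched it for pocket extensions of bubble graphs with exponentially growing bubbles. Three cases were left open: general Schreier graphs, bubbles of subexponential growth, and the bubble groups themselves. The related estimates of Erschler--Zheng \cite{EZ} and Correia--Dumoncel \cite{CD} for $\Sy_0(G)\rtimes G$ also concern the regular action. Sharp results for particular permutational wreath products are in \cite{SZ2}.

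For a general action the relevant geometry is that of inverted orbits. Its qualitative side is captured by \emph{extensive amenability} \cite{JM,JMMS}: the existence of an invariant mean on finite subsets that gives full weight to the subsets containing a given point. We show that a quantitative version of this property governs the profiles of all rooted gluings.

\section{Spectral and isoperimetric profiles of pocket extensions of actions}

Let $G$ be a finitely generated transitive group of permutations of an infinite set $X$ with root $o$. Its pocket extension is the group $\Gamma$ of permutations of $X\cup\{*\}$ generated by $G$ and the transposition $\tau=(o,*)$. Let $F_{p,G}$ be the $L^p$-F\o lner function of $G$, that is, the inverse of its $L^p$-isoperimetric profile. Let $N_p(r)$ be the least size of a random subset of $X$ that always contains $o$ and whose law is $1/r$-invariant in the $L^p$ sense. We prove that, for every action and every $1<p<\infty$,
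\begin{equation}\label{pocket}
\log F_{p,\Gamma}\simeq \log F_{p,G}+N_p\log N_p .
\end{equation}
The driving measure on $G$ may be any symmetric measure with generating support. For the regular action $N_p=F_{p,G}$, and \eqref{pocket} is the formula of \cite{SZ3}. The lower bound holds for every finitely generated group containing the finitary alternating group, for a class of measures that includes all finitely supported ones.

That bound is proved in two steps. A counting argument produces a small, almost invariant random set that contains a given point with probability bounded below. We then raise this probability to one. Taking a union of independent copies would lose a logarithm. We use instead a dimension-free Lipschitz map on laws of random sets (Proposition \ref{amp}). Its construction borrows from stochastic localization \cite{CE} and from the use of product measures in \cite{JM}.

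No such map exists for $p=1$. In that case \eqref{pocket} holds under a mild regularity condition on $N_1$, and Section \ref{sec-one} gives a counterexample without it. The counterexample uses an infinitely supported measure. We do not know whether the condition can be dropped for $p=1$ and finitely supported measures. Section \ref{sec-bubble} treats bubble groups.

\section{Preliminaries}

\subsection{Groups defined by gluings}
We write $\Sy(X)$ for the symmetric group of $X$, $\Sy_0(X)$ for its finitary subgroup and $\Al_0(X)$ for the finitary alternating group.

Let $\ell\ge2$. For $1\le i\le\ell$, let $G_i\le\Sy(X_i)$ be finitely generated and transitive, with $|X_i|\ge2$, and let $\mu_i$ be a symmetric probability measure on $G_i$ with generating support. Form $X$ by identifying one point of each $X_i$ to a single root $o$, and let $G_i$ fix $X\setminus X_i$ pointwise. The \emph{rooted gluing} is $\Gamma=\langle G_1,\dots,G_\ell\rangle\le\Sy(X)$, equipped with $q=\ell^{-1}\sum\mu_i$. We assume that $X$ is infinite. The pocket extension is the case $\ell=2$, $|X_2|=2$.

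If $g\in G_i$ and $h\in G_j$ move $o$ and $i\ne j$, their commutator is a three-cycle on $\{o,go,ho\}$. These cycles generate $\Al_0(X)$, so $\Al_0(X)\le\Gamma$, as observed in \cite{SZ3}.

Call a measure $q$ on $\Sy(X)$ \emph{anchored} if there is a finite $Q\subset X$ with $sQ\cap Q\neq\emptyset$ for all $s\in\supp q$. Finitely supported measures are anchored. So is the measure on a rooted gluing: put in $Q$ one non-root point of each $X_i$.

\subsection{Isoperimetric profiles}
We write $f\lesssim g$ if $f(r)\le Cg(Cr)$ for all large $r$, and $f\simeq g$ if also $g\lesssim f$. The value $+\infty$ is allowed. Constants $c,C$ never depend on $r$.

Fix $p\in[1,\infty)$. For probability measures on a countable set let
$$d(m,m')=d_p(m,m')=\|m^{1/p}-m'^{1/p}\|_p .$$
For a random element $\xi$ of a $\Gamma$-set, with law $m$, put
$$d_\xi(s)=d(m,sm),\qquad \En_q(\xi)=\En_q(m)=\sum_s q(s)\,d_\xi(s)^p .$$
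The function $d_\xi$ is symmetric and subadditive on $\Gamma$. Random group elements and random sets take finitely many values. We use the following facts freely.
\begin{itemize}
\item By Minkowski's inequality, $d^p$ is jointly convex and $d$ decreases under Markov kernels. In particular $|m(E)^{1/p}-m'(E)^{1/p}|\le d(m,m')$ and $|m(E)-m'(E)|\le p\,d(m,m')$.
\item If $\xi,\xi'$ are independent, then $d_{(\xi,\xi')}\le d_\xi+d_{\xi'}$.
\item Given a partition into invariant sets, $d_\xi(s)^p$ is the average of its values for the conditioned laws. Hence conditioning on a suitable orbit does not increase $\En_q$.
\item If $m=(1+M)\bar m$ and $m'=(1-M)\bar m$, then $d_p(m,m')\asymp\|M\|_{L^p(\bar m)}$. Hence $d_p\le Cd_{p'}$ for $p\le p'$.
\end{itemize}

\begin{definition}
$F_{p,\Gamma}(r)$ is the least size of the support of a probability measure $m$ on $\Gamma$ with $\En_q(m)\le r^{-p}$. For a transitive action on $(X,o)$, $N_{p,X}(r)$ is the least $n$ for which there is a random set $A\subset X$ with
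$$o\in A\ \text{ and }\ |A|\le n\ \text{ almost surely},\qquad \En_q(A)\le r^{-p}.$$
\end{definition}

In the notation of \cite{SZ3}, $F_{p,\Gamma}(r)=\Lambda_{p,\Gamma,q}^{-1}(r^{-p}/2)$. For finitely supported measures, $F_{p,\Gamma}$ and $N_{p,X}$ do not depend on $q$ up to $\simeq$, and $F_{p,\Gamma}$ decreases on passing to subgroups and quotients.

The equivariant map $\gamma\mapsto\gamma(\supp m)^{-1}o$ shows that $N_{p,X}\le F_{p,\Gamma}$. Equality holds for the regular action: condition $A$ on an orbit $\Gamma A_0$ and lift its law to $\Gamma$, where it is supported in $A_0^{-1}$.

\section{Rooted gluing of Schreier graphs}

\subsection{Statements of the main results}

\begin{theorem}[Lower bound]\label{low}
Let $X$ be infinite and let $\Al_0(X)\le\Gamma\le\Sy(X)$ be finitely generated. Let $q$ be an anchored symmetric probability measure with generating support, and write $N=N_{p,X}$.
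\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $\log F_{p,\Gamma}\gtrsim N\log N$.
\item[(b)] If $1\le p<\infty$ and $0<\vartheta<1$, then
$\log F_{p,\Gamma}(r)\gtrsim N(r)\log N(r^\vartheta)\gtrsim N(r)\log r$.
\end{enumerate}
\end{theorem}

For a rooted gluing, let $F_i$ and $N_i$ be the functions $F_{p,G_i}$ and $N_{p,X_i}$ defined by $\mu_i$.

\begin{theorem}[Upper bound]\label{up}
For every rooted gluing and $1\le p<\infty$,
$$F_{p,\Gamma}(r/2)\le\Big(\sum_iN_i(r)\Big)!\ \prod_iF_i(r).$$
\end{theorem}

\begin{theorem}\label{main}
For every rooted gluing and every $1<p<\infty$,
\begin{equation}\label{formula}
\log F_{p,\Gamma}\simeq\sum_{i=1}^\ell\big(\log F_i+N_i\log N_i\big).
\end{equation}
The same holds for $p=1$ if, for some $\vartheta<1$ and all $i$,
\begin{equation}\label{reg}
N_i(r)\log N_i(r)\lesssim N_i(r)\log N_i(r^\vartheta).
\end{equation}
\end{theorem}

Condition \eqref{reg} holds whenever $N_i\simeq f$ and $\log f(r)/\log r$ is bounded or non-decreasing. Indeed $N_i(r)\ge cr$ when $X_i$ is infinite (see below), and in the non-decreasing case $f(er)\ge f(r)\log f(r)/\log r$. For Cayley graphs, \cite{SZ3} gives the case $p=1$ with no condition.

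\begin{corollary}\label{return}
For every rooted gluing of actions of amenable groups, taking $p=2$,
$$\log\frac1{q^{(2n)}(\mathrm{id})}\simeq\inf_{r\ge1}\Big\{\frac n{r^2}+\sum_i\big(\log F_i(r)+N_i(r)\log N_i(r)\big)\Big\}.$$
\end{corollary}

\begin{remark}
For transitive $G\le\Sy(X)$, the group $G\,\Sy_0(X)$ generalizes the star extension of \cite{SZ3}. It lies in the pocket extension and contains $\Al_0(X)$. By Theorems \ref{low} and \ref{up} it also satisfies \eqref{pocket}, for finitely supported measures and $1<p<\infty$.
\end{remark}

\subsection{Test functions and proof of the upper bound}
For each $i$, take independent $g\in G_i$ and $A\subset X_i$ realizing $F_i(r)$ and $N_i(r)$. The pair $(g,A)$ has energy at most $(2/r)^p$. Condition on a suitable value $A_i$ of the invariant $g^{-1}A$. This gives a random $g_i\in G_i$ with at most $F_i(r)$ values, with $\En_{\mu_i}(g_i)\le(2/r)^p$, and with $g_i^{-1}o\in A_i$. After a right translation the identity is one of these values, so $o\in A_i$.

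Take the $g_i$ independent, and take an independent uniform element $\sigma$ of the finite group $\Sigma=\Gamma\cap\Sy(\bigcup A_i)$. The product of $g_1,\dots,g_\ell$, in any order, agrees with $g_i$ on $X_i\setminus A_i$. So the coset $g_1\cdots g_\ell\Sigma$ does not depend on the order. For each $i$, the element $\gamma=g_1\cdots g_\ell\sigma$ therefore has the law of $g_i\gamma'$ with $\gamma'$ independent of $g_i$. Thus $d_\gamma(s)\le d_{g_i}(s)$ for $s\in G_i$, and $\En_q(\gamma)\le(2/r)^p$. Counting the values of $\gamma$ proves Theorem \ref{up}.\qed

\subsection{Computations with transpositions}
We now work in the setting of Theorem \ref{low}. Fix a finite symmetric generating subset of $\supp q$. Let $z_0=o$, and let $z_j$ be a point at distance $j$ from $o$ in the Schreier graph.

\begin{lemma}\label{trans}
Let $\En_q(\xi)\le r^{-p}$.
\begin{enumerate}
\item[(i)] For each finite $Q\subset X$ there is $C$ such that $d_\xi(\pi)\le C(d_\xi(s)+1/r)$ whenever $s\in\supp q$ and $\pi\in\Gamma$ is supported in $Q\cup sQ$.
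\item[(ii)] If $\Sy_0(X)\le\Gamma$, then $d_\xi((z_i,z_j))\le C\max(i,j)/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subadditivity gives $d_\xi(\gamma)\le C|\gamma|/r$, where $|\gamma|$ is the word length. For (i), enlarge $Q$ so that $|Q|\ge3$ and $Q$ meets every $sQ$. The group $\Gamma\cap\Sy(Q\cup sQ)$ has bounded order, and it is generated by $\Gamma\cap\Sy(Q)$ and its conjugate by $s$.

For (ii), let $s$ be a generator and $t=(o,so)$, read as the identity if $so=o$. Then $(o,sy)=ts\,(o,y)\,s^{-1}t$ whenever $y,sy\ne o$. Hence $|(o,z_j)|\le Cj$.
\end{proof}

We may assume that $\Sy_0(X)\le\Gamma$. Otherwise pick a transposition $\tau$ and pass to $\Gamma'=\Gamma\cup\tau\Gamma$ and $q'=(q+\delta_\tau)/2$. If $m$ is a measure on $\Gamma$, then $m'=(m+\tau m)/2$ is $\tau$-invariant. Applying (i) to $\tau s\tau s^{-1}$ shows that $\En_q(m)\le r^{-p}$ implies $\En_{q'}(m')\le(C/r)^p$. So $F_{p,\Gamma'}\lesssim F_{p,\Gamma}$, while $N(r)$ for $q$ is at most $N(2r)$ for $q'$.

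By (ii), a random set realizing $N(r)$ contains each $z_j$, $j\le cr$, with probability at least $1/2$. Thus $N(r)\ge cr$. The same argument applies to any transitive action on an infinite set, using an element of length $j$ that maps $o$ to $z_j$.

Until the end of the proof of Theorem \ref{low}, $r$ is large and $m$ is a probability measure on $\Gamma$ with
$$\En_q(m)\le r^{-p},\qquad v=|\supp m|=F_{p,\Gamma}(r)<\infty .$$
We put $\lambda(\gamma)=d(m,\gamma m)$. Let $H$ be the pointwise stabilizer of $P=\{o,z_2\}$.

\begin{lemma}\label{release}
Let $J\ge1$. Suppose that a random set $B$ satisfies $|B|\le n$, $\Prob(z_1\notin B)\le(J/r)^p$, and $d_B(h)\le J\lambda(h)$ for all $h\in H$. Then $N(cr/J)\le n+2$.
\end{lemma}
\begin{proof}
Let $B'=B\cup P$. Fix $s\in\supp q$ and put $\epsilon_s=\lambda(s)+1/r$. Choose $\pi\in\Sy(P\cup sP)$ that agrees with $s$ on $P$. Then $\pi^{-1}s\in H$, and Lemma \ref{trans} gives $d_{B'}(\pi^{-1}s)\le CJ\epsilon_s$.

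For $x\in sP\setminus P$ we have $(z_1,x)\in H$, so $\Prob(x\notin B')^{1/p}\le CJ\epsilon_s$. Since $\pi$ fixes every set containing $P\cup sP$,
$$d_{B'}(\pi)\le2\,\Prob(sP\not\subset B')^{1/p}\le CJ\epsilon_s .$$
Therefore $\En_q(B')\le(CJ/r)^p$. Finally, $B'$ always contains $o$.
\end{proof}

\subsection{Counting and proof of Theorem \ref{low}(b)}
The next lemma takes the place of the edge removal argument of \cite{Er,SZ3}.

\begin{lemma}\label{count}
For each $k\ge2$ there are jointly defined random sets $A,S\subset X$ such that:
\begin{enumerate}
\item[(i)] $|A|\le2\log v/\log k$ and $|S|\le k$;
\item[(ii)] $d_A\le2\lambda$ on $\Gamma$, and $d_{(A,S)}\le2\lambda$ on the stabilizer of $o$;
\item[(iii)] for every integer $D\ge1$,
$$\Prob(o\notin A)\le\frac1{D+1}+D\,\Prob(z_1\in S)+\frac{CD^2}r .$$
\end{enumerate}
\end{lemma}
\begin{proof}
Order $X$ by an enumeration. Let $\mathcal K=(\supp m)^{-1}\supp m$, so that $|\mathcal K|\le v^2$. For $\eta\in\Gamma$ and $x\in X$, let $\mathcal K(\eta,x)$ consist of the elements of $\mathcal K$ that agree with $\eta$ at all points before $x$. Let $L(\eta,x)$ be the set of values taken at $x$ by more than $|\mathcal K(\eta,x)|/k$ of these elements. Then $|L(\eta,x)|\le k$.

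For $\eta\in\mathcal K$ put $I(\eta)=\{x:\eta(x)\notin L(\eta,x)\}$, and otherwise put $I(\eta)=\emptyset$. As $x$ increases past a point of $I(\eta)$, the nonempty set $\mathcal K(\eta,x)$ shrinks by a factor of at least $k$. So $|I(\eta)|\le2\log v/\log k$.

Let $\gamma,\gamma'$ be independent with law $m$. Put $\eta=\gamma^{-1}\gamma'$, $x_j=\gamma'^{-1}z_j$, and
$$A=\gamma' I(\eta),\qquad S=\gamma L(\eta,x_0).$$
Multiplying $\gamma$ and $\gamma'$ on the left by $g$ preserves $\eta$, and it preserves $x_0$ if $go=o$. This proves (i) and (ii).

Almost surely, $o\notin A$ if and only if $o\in S$, since both mean that $\gamma^{-1}o\in L(\eta,x_0)$. Suppose that $x_j>x_0$, and replace $\gamma$ alone by $(o,z_j)\gamma$. This composes $\eta$ with $(x_0,x_j)$ and leaves $L(\eta,x_0)$ unchanged. It therefore replaces $S$ by $(o,z_j)S$. By Lemma \ref{trans}, and by (ii) applied to $(z_1,z_j)$,
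$$\Prob(o\in S,\ x_j>x_0)\le\Prob(z_j\in S)+Cj/r\le\Prob(z_1\in S)+C'j/r .$$
Finally, the events that $x_j$ is the largest of $x_0,\dots,x_D$ form a partition. The transposition $(o,z_j)$, acting on $\gamma'$, maps the event for $0$ onto the event for $j$. So $x_0$ is the largest with probability at most $1/(D+1)+CD/r$. Summing over $j$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(b)]
Fix $0<\delta<1/10$ with $1-4\delta\ge\vartheta$. Take $D=\lceil r^\delta\rceil$ and $k=N(r^{1-4\delta})^{1/2}$. Then $cr^{1/2-2\delta}\le k\le v^{1/2}$.

Suppose that $\Prob(z_1\in S)\ge D^{-2}$. The union of $D^3$ independent copies of $S$ misses $z_1$ with probability at most $e^{-D}\le r^{-p}$. Lemma \ref{release} gives $k^2\le N(cr/D^3)\le kD^3+2$. This is impossible for large $r$, because $3\delta<1/2-2\delta$.

Hence (iii) and (ii) give $\Prob(z_1\notin A)\le Cr^{-\delta}$. The union of $\lceil2p/\delta\rceil$ independent copies of $A$ then satisfies Lemma \ref{release} with bounded $J$. We obtain $N(cr)\le C\log v/\log k$, as required.
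\end{proof}

\subsection{Amplification and proof of Theorem \ref{low}(a)}

\begin{proposition}\label{amp}
Let $1<p<\infty$ and $b\in X$. There is a map $\Psi$ from laws of random finite subsets of $X$ to such laws which commutes with the permutations fixing $b$ and has the following properties. If $A$ has law $\nu$ and $B$ has law $\Psi\nu$, then, with $C$ depending only on $p$:
\begin{enumerate}
\item[(i)] $\E|B|\le C\,\E|A|$ and $\Prob(b\in B)\ge\Prob(b\in A)-1/10$;
\item[(ii)] $\Prob(b\in B,\ z\notin B)\le C\,d_A((b,z))^p$ for all $z\ne b$;
\item[(iii)] $d(\Psi\nu,\Psi\nu')\le C\,d(\nu,\nu')$ for all $\nu'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Reveal each point of $A\setminus\{b\}$ at an independent exponential time of rate one. Let $Z_t$ be the set revealed by time $t\le1$. Then
\begin{equation}\label{kernel}
\Prob(Z_t=Z\mid A)=\mathbf 1_{Z\subset A\setminus\{b\}}(1-e^{-t})^{|Z|}e^{-t(|A\setminus\{b\}|-|Z|)} .
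\end{equation}
The conditional law of $A$ given the history up to time $t$ depends only on $Z_t$. Put
$$u_x(t)=\Prob(x\in A\mid Z_t),\qquad w_x=\int_0^1u_x(t)\,dt .$$
With $\bar p=\max(p,2)$, let
$$\psi(y)=\frac{(y-1)_+^{\bar p}}{(y-1)_+^{\bar p}+(2-y)_+^{\bar p}} .$$
So $\psi=0$ for $y\le1$ and $\psi=1$ for $y\ge2$. Let $\beta_w$ be the law of the set that contains $b$ with probability $\psi(20w_b)$ and each $x\ne b$ with probability $\psi(10^5w_x)$, independently. Define $\Psi\nu=\E\beta_w$. Equivariance is clear. Property (i) follows from $\E w_x=\Prob(x\in A)$ and $\psi(y)\le y$.

\emph{Proof of (ii).} Let $\mathcal Z_t$ be the family of values of $Z_t$ for which $u_b(t)\ge1/40$ and $u_z(t)\le1/400$. Its members contain neither $b$ nor $z$. Put $\pi_t=\Prob(Z_t\in\mathcal Z_t)$.

Under $\nu$, the event $\{Z_t\in\mathcal Z_t,\ b\in A\}$ has probability at least $\pi_t/40$. For $Z\in\mathcal Z_t$, exchanging $b$ and $z$ in $A$ multiplies \eqref{kernel} by at most $e$. So under $(b,z)\nu$ the same event has probability at most
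$$e\,\Prob(Z_t\in\mathcal Z_t,\ z\in A)\le e\pi_t/400 .$$
Comparing $p$-th roots gives $\pi_t\le Cd_A((b,z))^p$.

If $b\in B$ and $z\notin B$, then $w_b\ge1/20$ and $w_z\le2\cdot10^{-5}$. In that case $Z_t\in\mathcal Z_t$ for a set of times of measure at least $1/40-1/80$. Hence $\Prob(b\in B,z\notin B)\le80\int_0^1\pi_t\,dt$.

\emph{Proof of (iii).} We first check that
\begin{equation}\label{bern}
d_p(\beta_w,\beta_{w'})\le C\|w-w'\|_2 .
\end{equation}
It suffices to treat $d_{\bar p}$. The function $\beta_w^{1/\bar p}$ is a tensor product of unit vectors $f_x\in\ell^{\bar p}(\{0,1\})$, and $f_x$ is a Lipschitz function of $w_x$. Along the segment from $w$ to $w'$ its derivative is, almost everywhere, $\beta^{1/\bar p}\sum_x\dot f_x/f_x$. Under $\beta$ the summands are independent and centered, with $L^{\bar p}$-norms at most $C|w_x-w'_x|$. The Marcinkiewicz--Zygmund inequality $\|\sum\xi_x\|_{\bar p}^2\le C\sum\|\xi_x\|_{\bar p}^2$ gives \eqref{bern}.

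Write $\nu=(1+M)\bar\nu$ and $\nu'=(1-M)\bar\nu$. From now on expectations refer to $\bar\nu$. Put
$$M_t=\E[M\mid Z_t],\qquad\bar u_x=\Prob(x\in A\mid Z_t),\qquad c_x=\operatorname{Cov}(M,\mathbf 1_{x\in A}\mid Z_t).$$
By Bayes' formula, the quantities $u_x,u'_x$ attached to $\nu,\nu'$ are
$$u_x=\bar u_x+\frac{c_x}{1+M_t},\qquad u'_x=\bar u_x-\frac{c_x}{1-M_t}.$$
Moreover $\Psi\nu=\E[(1+M_1)\beta_w]$ and $\Psi\nu'=\E[(1-M_1)\beta_{w'}]$.

By Doob's inequality, the event $\sup_t|M_t|>1/2$ has probability at most $2^p\E|M|^p$. Outside this event, $\|w-w'\|_2\le3\int_0^1\|c\|_2\,dt$. Joint convexity of $d^p$, which also holds for finite measures, and \eqref{bern} now yield
$$d(\Psi\nu,\Psi\nu')^p\le C\,\E|M|^p+C\,\E\Big(\int_0^1\|c\|_2\,dt\Big)^p .$$
We have $\E|M|^p\asymp d(\nu,\nu')^p$ and $|c_b|\le\E[\,|M|\mid Z_t]$. With $\sigma_t^2=\sum_{x\ne b}c_x^2$, it remains to prove
\begin{equation}\label{square}
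\E\Big(\int_0^1\sigma_t\,dt\Big)^p\le C\,\E|M|^p .
\end{equation}

The bounded martingale $M_t$ starts at $0$ and has finite variation. An unrevealed point $x\neq b$ is revealed at rate $\bar u_x$, and $M_t$ then jumps by $\Delta_x=c_x/\bar u_x$. Revealed points have $c_x=0$. So the predictable quadratic variation satisfies $\langle M\rangle_1\ge\int_0^1\sigma_t^2dt$. For $p\ge2$, \eqref{square} follows from the standard inequality $\E\langle M\rangle_1^{p/2}\le C_p\E|M_1|^p$; see \cite{LLP}.

For $1<p\le2$ let $\varphi(y)=|y|^p$. Compensating the jumps gives
$$\E|M_1|^p=\E\int_0^1\sum_{x\ne b}\bar u_x\big[\varphi(M_t+\Delta_x)-\varphi(M_t)-\varphi'(M_t)\Delta_x\big]dt .$$
By Taylor's formula the bracket is at least $\frac12p(p-1)\Delta_x^2(|M_t|+|\Delta_x|)^{p-2}$. Also
$$\bar u_x\Delta_x^2(|M_t|+|\Delta_x|)^{p-2}=c_x^2\,\bar u_x^{1-p}(\bar u_x|M_t|+|c_x|)^{p-2}\ge c_x^2(|M_t|+\sigma_t)^{p-2}.$$
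Thus $\E\int_0^1\sigma_t^2(|M_t|+\sigma_t)^{p-2}dt\le C\,\E|M|^p$. Since
$$\sigma_t^p\le|M_t|^p+2\sigma_t^2(|M_t|+\sigma_t)^{p-2},$$
Jensen's inequality gives \eqref{square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}(a)]
Apply Lemma \ref{count} with $k=\sqrt{\log v}$ and $D=1$. Then $|A\cup S|\le n=C\log v/\log\log v$, and
$$\Prob(o\in A)+\Prob(z_1\in S)\ge1/2-C/r .$$
Using the transpositions $(o,z_2)$ and $(z_1,z_2)$, we get $\Prob(z_2\in A\cup S)\ge1/5$.

Apply Proposition \ref{amp} to $A\cup S$ with $b=z_2$. The resulting set $B$ has $d_B\le C\lambda$ on $H$, and $\Prob(z_2\in B,\ z_1\notin B)\le Cr^{-p}$. For a suitable $C_1$, the $H$-invariant event $\{z_2\in B,\ |B|\le C_1n\}$ has probability at least $1/20$. Conditioned on this event, $B$ satisfies Lemma \ref{release} with bounded $J$. Hence $N(cr)\le C\log v/\log\log v$, which is (a).
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{return}}
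Conditioning on a coset of $G_i$ gives $F_i(r)\le F_{p,\Gamma}(\ell r)$. The map $A\mapsto A\cap X_i$ gives $N_i(r)\le N_{p,X}(\ell r)$. Theorem \ref{main} now follows from Theorems \ref{low} and \ref{up}.

For the corollary, let $\Lambda=\Lambda_{2,\Gamma,q}$. We use two standard bounds (see \cite{Co} and \cite[Section 3.2]{SZ3}). First, $q^{(2n)}(\mathrm{id})\ge v^{-1}(1-\Lambda(v))^{2n}$ for large $v$. Second, $q^{(2n)}(\mathrm{id})\le C/V(cn)$, where $V$ is defined by $n=\int_1^{V(n)}dv/(v\Lambda(v))$. Since $n\Lambda(V(n))\le\log V(n)$, together they give
\begin{equation}\label{legendre}
\log\big(1/q^{(2n)}(\mathrm{id})\big)\simeq\inf_{r\ge1}\{n/r^2+\log F_{2,\Gamma}(r)\}.
\end{equation}
Now insert \eqref{formula}.\qed

\section{The $L^1$-isoperimetric profile: a counterexample}\label{sec-one}

In this section $p=1$, and we also use $\En_\kappa$ for finite measures $\kappa$.

\begin{theorem}\label{counter}
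Let $G=\Sy_0(\Z)\rtimes\Z$ act on $\Z$. There is a symmetric probability measure on $G$, with generating support, for which the pocket extension $\Gamma$ does not satisfy $\log F_{1,\Gamma}\gtrsim N_{1,\Z}\log N_{1,\Z}$.
\end{theorem}

\subsection{Failure of amplification}

\begin{lemma}\label{gadget}
For each integer $K\ge2$ there are a finite set $V\ni o$, a random set $A\subset V$ and a finite symmetric measure $\kappa$ on $\Sy(V)$ such that:
\begin{enumerate}
\item[(i)] the event $o\notin A$ has probability $1/K$ and is independent of $A\setminus\{o\}$;
\item[(ii)] $\E|A|\le|V|/K^2$ and $\En_\kappa(A)\le1$;
\item[(iii)] $\En_\kappa(B)\ge K$ for every random $B\subset V$ with $o\in B$ and $\E|B|\le|V|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(t)=(1+e^t/(K-1))^{-1}$. Choose $T$ so that the average of $u$ on $[0,T]$ is at most $1/(4K^2)$. Put $\varrho=40K$ and take $n>10e^{\varrho T}$. Let $\Delta$ be the simplex of laws on subsets of $Y=\{1,\dots,n\}$, with the $\ell^1$ metric. For $\phi\in[0,T]^n$, let $m_\phi\in\Delta$ be the product law with marginals $u(\phi_x)$. Note that $|\partial_xm_\phi|\le m_\phi$ pointwise.

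\emph{Claim. There is no $2K$-Lipschitz map $\Psi:\Delta\to\Delta$ with these two properties: under $\Psi m_\phi$, $x\in B$ almost surely when $\phi_x=0$; and the average over $\phi$ of $\E|B|$ is at most $0.6n$.}

Suppose that $\Psi$ exists. Mollify $m\mapsto\Psi(m/\|m\|_1)$ near the compact set $\{m_\phi\}$, which lies in the open positive cone. We get a smooth $\Delta$-valued map $\widetilde\Psi$ whose Jacobian has columns of $\ell^1$-norm at most $5K$. Since $|\partial_xm_\phi|\le m_\phi$, the functions $f_B(\phi)=\widetilde\Psi(m_\phi)(B)$ satisfy
$$\sum_B\max_x|\partial_xf_B|\le5K .$$
Fix $B$ with $|Y\setminus B|\ge2e^{\varrho T}$. Define a vector field by $\xi_x=-e^{-\varrho\phi_x}/\sum_{y\notin B}e^{-\varrho\phi_y}$ for $x\notin B$, and $\xi_x=0$ otherwise. Then $\|\xi\|_1=1$ and $\operatorname{div}\xi=\varrho(1-\sum\xi_x^2)\ge\varrho/2$. The field points inward on the faces $\phi_x=T$. By the divergence theorem,
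$$\frac\varrho2\int f_B\le\int\max_x|\partial_xf_B|+\sum_{x\notin B}\int_{\{\phi_x=0\}}f_B .$$
The last term tends to $0$ with the mollification radius. Summing over these $B$, we find that under $\Psi m_\phi$ they have average probability at most $1/4$. The average of $\E|B|$ is then at least $\frac34(n-2e^{\varrho T})>0.6n$. This proves the claim.

By compactness, the claim remains true with $[0,T]^n$ replaced by a sufficiently fine dyadic grid and $\Delta$, as the domain, by a finite subset containing the grid laws $m_\phi$. Otherwise a diagonal limit over increasing finite sets with dense union would produce $\Psi$. We take the grid so fine that the average of $u$ on it is at most $1/(2K^2)$.

List this finite subset as a family $\Omega$, repeating all the grid laws equally often, so that the other laws form a proportion at most $1/(2K^2)$. Let $V=\Omega\times Y$. Let $A$ have independent columns, with law $\omega$ in column $\omega$. Let $o$ be a point of a column with law $m_0$. Then (i) holds, and $\E|A|\le|V|/K^2$.

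Suppose that some $B$ as in (iii) has $d_B(s)\le Kd_A(s)$ for all $s\in\Sy(V)$. Exchanging two columns shows that the column marginals of $B$ define a $2K$-Lipschitz map. Exchanging $o$ with a point $(m_\phi,x)$ for which $\phi_x=0$ preserves the law of $A$, so that point lies in $B$. The average size of $B$ on the grid columns is at most $\frac87\cdot\frac n2<0.6n$. This contradicts the finite form of the claim.

The laws in (iii) form a compact convex set, and $d_B(s)$ is convex in the law of $B$. The minimax theorem gives $\epsilon>0$ and a probability measure $\kappa$, which we may symmetrize, with $\En_\kappa(B)\ge K\En_\kappa(A)+\epsilon$ for all such $B$. Divide $\kappa$ by $\En_\kappa(A)+\epsilon/K$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
We construct a finite measure $\mu=\sum_{K\ge1}\mu_K$ and use $\mu+\delta_\tau$ on $\Gamma$. Normalizing these measures only rescales $r$. Let $t$ be the unit translation, let $\mu_1$ be uniform on $\{t^{\pm1},(0,1)\}$, and put $\epsilon_1=1$.

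At stage $K\ge2$, take $V,A,\kappa$ from Lemma \ref{gadget} and put
$$\mu_K=\epsilon_K(\kappa+K\mathbf u_Q),$$
where $\mathbf u_Q$ is uniform on $\{t^j:|j|\le Q\}$. The parameters are chosen in this order:
\begin{itemize}
\item $\epsilon=\epsilon_K$, so small that $\mu_K$ has mass at most $2^{-K}\epsilon_{K-1}$;
\item an integer $L$, large in terms of $\epsilon$ and the earlier stages;
\item a multiple $Q$ of $L$, large in terms of all previous choices.
\end{itemize}
Put $T=KQ$, and identify $V$ with a subset of $2T\Z$ so that $o=0$.

\emph{Lower bound on $N$.} Let $B\ni0$ satisfy $\En_\mu(B)\le K\epsilon/4$. By (iii), $\E|B\cap V|>|V|/2$. Since $\En_{\mathbf u_Q}(B)\le1/4$, the average of $\E|B\cap(V+j)|$ over $|j|\le Q$ is at least $|V|/4$. These translates are disjoint, so
\begin{equation}\label{Nlow}
N_{1,\Z}\big(4/(K\epsilon)\big)\ge Q|V|/2 .
\end{equation}

\emph{Upper bound on $F$.} Let $i$ be uniform in $[0,T)\cap\Z$, and colour $\Z\cup\{*\}$ at random as follows. In each $V+j$, $0\le j<T$, the points of an independent copy of $A$ are white and the others have colour $\lfloor j/L\rfloor$. Independently, $*$ is white with probability $1-1/K$ and otherwise has colour $\lfloor i/L\rfloor$. Every remaining point has its own private colour. Let $\chi$ be this colouring translated by $t^{-i}$.

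By (i), $d_\chi(\tau)=0$. The three generators in $\supp\mu_1$ have $d_\chi\le4/L$, because they preserve the law unless $i$ is at an end of its block of length $L$. For large $L$, the earlier stages therefore contribute at most $\epsilon$ to the energy. For $s\in\Sy(V)$ we have $d_\chi(s)\le d_A(s)$. For $|j|\le Q$ we have $d_\chi(t^j)\le2Q/T+2/K=4/K$, where the second term accounts for a non-white $*$. Thus $\mu_K$ contributes at most $5\epsilon$. The later stages have mass at most $\epsilon$ and contribute at most $2\epsilon$.

The total energy is at most $8\epsilon$. The expected number of white points is at most $2Q|V|/K$. Condition on the invariant event that there are at most $4Q|V|/K$ of them. The energy is then at most $16\epsilon$.

There are at most $T2^{T|V|+1}$ possible colourings. Each has a stabilizer in $\Gamma$ of order at most
$$\lfloor4Q|V|/K\rfloor!\ (L|V|+1)^{T|V|+1}.$$
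Fix a representative of each orbit, and choose uniformly an element of $\Gamma$ carrying the representative to $\chi$. This is an equivariant kernel. Hence, for large $Q$,
$$\log F_{1,\Gamma}\big(1/(16\epsilon)\big)\le\frac5K\,Q|V|\log(Q|V|).$$
By \eqref{Nlow}, the right side is at most $15/K$ times the value of $N\log N$ at $4/(K\epsilon)$. Letting $K\to\infty$ proves the theorem.\qed

\section{The case of bubble groups}\label{sec-bubble}

\subsection{Bubble groups}
These groups were introduced in \cite{KV}, following a construction of Amir and Kozma \cite{AK}. Let $a_1<a_2<\cdots$ be positive integers. Take a rooted tree whose root has one child and whose other vertices have two. Replace each edge of level $k$ by a cycle of length $2a_k$. Replace each vertex of depth $k\ge1$ by a triangle with one point on each of the three adjacent cycles. The triangle points and the root $o$ are called \emph{marked}, and the two marked points on each cycle are antipodal. The root has depth $0$.

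On the resulting set $X$, let $\alpha$ rotate the cycles and let $\beta$ rotate the triangles. Put $\Gamma_{\mathbf a}=\langle\alpha,\beta\rangle$, and let $\widetilde\Gamma_{\mathbf a}$ be its pocket extension. All measures in this section are finitely supported. Set
$$k(r)=\#\{k:a_k\le r\},\qquad W(r)=r\,2^{k(r)},\qquad\beta_i=\alpha^{-i}\beta\alpha^i .$$

\begin{theorem}\label{bubble}
Assume that $a_k\asymp\tilde a_k$, where $\tilde a_{k+1}/\tilde a_k$ is monotone. Then, for every $1\le p<\infty$,
$$\log F_{p,\Gamma_{\mathbf a}}\simeq\log F_{p,\widetilde\Gamma_{\mathbf a}}\simeq W\log W .$$
\end{theorem}

By \eqref{legendre}, both groups have return probability of order
$$\exp\big(-n^{\frac{\kappa+1}{3\kappa+1}}(\log n)^{\frac{2\kappa}{3\kappa+1}}\big)\ \text{ if }a_k\asymp2^{\kappa k},\qquad\exp\big(-n/(\log n)^{2\theta}\big)\ \text{ if }a_k\asymp k^\theta .$$
Here $\kappa>0$ and $\theta\ge1$. For $\widetilde\Gamma_{\mathbf a}$ the first estimate is due to \cite{SZ3}.

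\subsection{Test functions}
The upper bound is a form of the construction in \cite{SZ2,SZ3}. Let $\Sigma$ be generated by the $\beta_i$ and $\alpha^{-i}\tau\alpha^i$, $0\le i<r$. Consider the sets $\alpha^{-i}\Delta$, where $0\le i<r$ and $\Delta$ is a triangle of depth greater than $k(r)$. They are disjoint and $\Sigma$-invariant, and $\Sigma$ acts on their union through $(\Z/3\Z)^r$. It moves at most $5W(r)$ other points. So $|\Sigma|\le3^r(5W(r))!$.

Let $\sigma$ be uniform in $\Sigma$. Let $I$ be independent, with law proportional to $\min(i,r-i)^p$ on $\{0,\dots,r\}$. The law of $\gamma=\alpha^I\sigma$ is invariant under $\beta$ and $\tau$, and $d_\gamma(\alpha)\le C/r$. Hence $\log F_{p,\widetilde\Gamma_{\mathbf a}}\lesssim W\log W$. Since $\Gamma_{\mathbf a}\le\widetilde\Gamma_{\mathbf a}$, it remains to prove the lower bound for $\Gamma_{\mathbf a}$.

\subsection{Lower bounds}
Let $N=N_{p,X}$ for the action of $\Gamma_{\mathbf a}$. The finitary subgroup of $\Gamma_{\mathbf a}$ appears in Matte Bon's appendix to \cite{AK}. We need to know that it is large.

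\begin{lemma}\label{alt}
$\log F_{p,\Gamma_{\mathbf a}}(r)\gtrsim N(r)\log r$.
\end{lemma}
\begin{proof}
Let $\sim$ be an invariant equivalence relation other than equality. We show that $\beta x\sim x$ for all $x$. Let $T$ be the set of triangle points and let $T'=\{x:\beta x\not\sim x\}$. The set $T'$ is a union of triangles and also a union of classes.

Suppose that $\emptyset\ne T'\ne T$. Some cycle joins a triangle outside $T'$ to one inside. The three points of the first triangle are equivalent, so their forward $\alpha$-orbits first enter $T'$ at the same finite time. On a cycle of level $k$ this time can only be $a_k$. The three points lie on two different levels, which is a contradiction.

Suppose that $T'=T$. The return time $\rho$ to $T$ under $\alpha$ is then constant on classes. It equals $2a_1$ on level $1$ and $a_k$ on level $k\ge2$. For large $K$, the set $\{x\in T:\rho(x)\le a_K\}$ has odd cardinality. Its subset where $\rho(\beta x)>a_K$ has $2^{K-1}$ elements. Both sets are unions of classes, and all classes have the same size. So this size is one, again a contradiction. Thus $T'=\emptyset$.

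Let $X_0$ be the class of $o$ for the smallest invariant relation with $\beta x\sim x$. Its classes are permuted cyclically by $\alpha$, so there are finitely many, say $D$. The stabilizer $\Gamma_0$ of $X_0$ is normal of index $D$ and contains $\alpha^D$ and all $\beta_i$. By what we have shown, it is primitive on $X_0$.

The supports of $\beta$ and $\beta_{a_2}$ meet in a finite set that is not $\beta$-invariant. So their commutator is finitary and nontrivial, and one of its conjugates moves a point of $X_0$. By the Jordan--Wielandt theorem \cite[Section 3.3]{DM}, a primitive group on an infinite set that contains a nontrivial finitary permutation contains the finitary alternating group. Theorem \ref{low}(b), applied to the image of $\Gamma_0$ in $\Sy(X_0)$, gives $\log F_{p,\Gamma_{\mathbf a}}(r)\gtrsim N_{p,X_0}(r)\log r$.

Finally, if $A_0,\dots,A_{D-1}$ are independent copies of a set realizing $N_{p,X_0}(r)$, then $\bigcup_i\alpha^iA_i$ shows that $N(cr)\le DN_{p,X_0}(r)$.
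\end{proof}

\begin{lemma}\label{Nbubble}
For large integers $r$ and $R\ge Cr$,
$$N(R)\ge c\,W(r)\exp\Big(-\frac CR\sum_{k\le k(r)}a_k\Big).$$
\end{lemma}
\begin{proof}
Let $K=k(r)$ and $0<\epsilon\le c_0/r$, with $c_0$ small. For $1\le k\le K$ put $b_k=\max_{k\le j\le K}(2/3)^{j-k}a_j$. Then $a_k\le b_k\le r$, $b_{k+1}\le\frac32b_k$ and $\sum b_k\le3\sum a_k$. Set
$$H_k=2^{-k}\exp\Big(9\epsilon\sum_{j\le k}b_j\Big),\qquad0\le k\le K .$$
Define $h:X\to(0,\infty)$ as follows.
\begin{itemize}
\item On levels at most $K$, $h(x)=H_ke^{\epsilon j}$, where $\alpha^jx$ is the first marked point with $j\ge0$, and $k$ is its depth.
\item $h(\alpha^jy)=4^{j/r-1}H_K$ for $1\le j\le r$, when $y$ is a point of level $K+1$ on a triangle of depth $K$.
\item $h=H_K$ elsewhere.
\end{itemize}
Then $h$ is $\beta$-invariant, and on each cycle of level $k$ it is comparable to $H_{\min(k,K)}$.

Let $\bar h(x)=\frac13\sum_{i=0}^2h(\alpha\beta^ix)$. At unmarked points of level at most $K$ we have $\bar h=e^{-\epsilon}h$. On a triangle of depth $k<K$, with $y=\epsilon b_k\le c_0$,
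$$\bar h\le e^{-\epsilon}h\cdot\tfrac13\big(2e^{-8y}+e^{15y}\big)\le e^{-\epsilon}h .$$
At depth $K$ we have $\bar h\le0.9h\le e^{-\epsilon}h$. At the root, $\bar h(o)\le e^{-\epsilon}h(o)-1/3$. At all other points, $\bar h\le4^{1/r}h\le e^{-\epsilon}h+CH_K/r$. Therefore
$$\sum_A\bar h\le e^{-\epsilon}\sum_Ah\qquad\text{whenever }o\in A\text{ and }|A|\le cr/H_K .$$

Let $\iota$ reflect every cycle, fixing the marked points. It commutes with $\beta$ and conjugates $\alpha$ to $\alpha^{-1}$. Put $Z^+(A)=\sum_Ah$ and $Z^-(A)=Z^+(\iota A)$. Let $s=\beta^j\alpha\beta^i$ with $i,j$ independent and uniform in $\{0,1,2\}$. For $A$ as above, the average of $Z^\pm(s^{\pm1}A)/Z^\pm(A)$ is at most $e^{-\epsilon}$.

The function $g_s(A)=\log(Z^+(sA)/Z^-(A))$ is bounded by an absolute constant on nonempty finite sets. Moreover
$$g_s(A)-g_s(s^{-1}A)=\log\frac{Z^+(sA)}{Z^+(A)}+\log\frac{Z^-(s^{-1}A)}{Z^-(A)} .$$
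Suppose that $N(R)\le cr/H_K$, and average this identity over $s$ and over a random set realizing $N(R)$. The left side is at least $-C_1/R$. By Jensen's inequality the right side is at most $-2\epsilon$. Taking $\epsilon=C_1/R$ gives a contradiction. So $N(R)>cr/H_K$ for this $\epsilon$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}]
By Lemma \ref{alt}, it suffices to show that $N(Cr)\log r\ge cW(r)\log W(r)$.

If the ratios $\tilde a_{k+1}/\tilde a_k$ are non-decreasing, they eventually exceed some $1+c$. Then $\sum_{k\le k(r)}a_k\le Cr$ and $\log W(r)\le C\log r$, and Lemma \ref{Nbubble} suffices.

If the ratios are non-increasing, they are bounded and greater than one. Choose an integer $C_0$ such that $K=k(C_0r)$ satisfies $\tilde a_K\ge2\tilde a_{k(r)}$ for all large $r$. Put $j=K-k(r)\ge1$. By monotonicity of the ratios, $\tilde a_{k-j}\le\tilde a_k/2$ for $j<k\le K$. Hence $\sum_{k\le K}a_k\le Cjr$ and $\log W(r)\le Cj\log r$. Apply Lemma \ref{Nbubble} at $C_0r$, with $R=C_2r$ and $C_2$ large. It gives
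$$N(C_2r)\ge cW(r)2^{j/2}\ge c'jW(r),$$
which completes the proof.
\end{proof}

\end{document}
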